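\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\dist}[1]{\lvert #1\rvert_{\T}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The structure of finite approximate rings]{An elementary proof of the structure theorem for finite approximate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset $X$ of a ring is a $K$-approximate subring when $0\in X=-X$ and at most $K$ additive translates of $X$ are needed to cover $(X+X)\cup X\cdot X$.

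Krupi\'nski and Machado proved, using model theory and locally compact rings, that every finite approximate subring is boundedly commensurable with one that generates a ring which is nilpotent modulo a small ideal. We give a short proof based on Fourier inversion, Parseval's identity, and counting. It yields both of their regimes of constants at once, an explicit commensurability constant, and the bound $\lfloor\log_2K\rfloor+1$ on the nilpotency class, which is within $1$ of the best possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Erd\H{o}s and Szemer\'edi \cite{ErSz} discovered that a large finite set of integers cannot have both few sums and few products. This sum-product phenomenon was extended to prime fields by Bourgain, Katz, and Tao \cite{BKT}, and to rings with few zero divisors by Tao \cite{Tao}. In a general ring there are two evident sources of sets which do not grow: finite subrings and boxes in nilpotent rings. Krupi\'nski and Machado \cite{KM} recently showed that finiteness and nilpotency account for all examples. Their result is the counterpart for rings of the theorem of Breuillard, Green, and Tao on approximate groups \cite{BGT}. The purpose of this paper is to prove it by elementary means.

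Our rings are associative, and possibly non-commutative and non-unital. We write $nX$ for the set of sums, and $X^n$ for the set of products, of $n$ elements of $X$; thus $nX^m$ means $n(X^m)$. The set $X\cdot Y$ consists of the single products $xy$ with $x\in X$ and $y\in Y$, and $\langle X\rangle$ is the subring generated by $X$. A ring $R$ is \emph{nilpotent of class at most $d$} if $R^{d+1}=\{0\}$. Translates are always additive. Following \cite{Kru}, we call $X$ a \emph{$K$-approximate subring} if $0\in X=-X$ and $2X\cup X^2$ is covered by at most $K$ translates of $X$. Two sets are \emph{$N$-commensurable} if each is covered by at most $N$ translates of the other. Finally, $Y_0:=Y$ and $Y_{n+1}:=Y_n+Y_n+Y_n\cdot Y_n$.

The result in question is \cite[Theorem 1.3]{KM}.

\begin{theorem}[Krupi\'nski--Machado]\label{theorem: KM}
For every positive integer $K$ there are $N_1(K),\dots,N_4(K)\in\mathbb{N}$ with the following property. Each finite $K$-approximate subring $X$ is $N_2(K)$-commensurable with an $N_1(K)$-approximate subring $Y\subseteq 4X+X\cdot 4X$ such that $\langle Y\rangle/I$ is nilpotent of class at most $N_4(K)$ for some ideal $I\lhd\langle Y\rangle$ contained in $Y_{N_3(K)}$.

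Moreover, one can take $N_1(K)=K^{510}+K^{22}$ together with either one of $N_3(K)=1$ and $N_4(K)=\lfloor 4\log_2K\rfloor$.
\end{theorem}

We obtain it in the following stronger form. All implied constants in this paper are absolute.

\begin{theorem}[Structure of finite approximate subrings]\label{theorem: main}
Let $K$ be a positive integer and $X$ a finite $K$-approximate subring. Then there are a $K^9$-approximate subring $Y\subseteq 4X+X\cdot 2X$ and an ideal $I\lhd\langle Y\rangle$ such that:
\begin{enumerate}
\item $Y$ is $\exp\exp(O(K^{27}))$-commensurable with $X$;
\item $I\subseteq Y$;
\item $\langle Y\rangle/I$ is nilpotent of class at most $\lfloor\log_2K\rfloor+1$.
\end{enumerate}
\end{theorem}

This gives simultaneous explicit bounds on all four constants, as requested in the first part of \cite[Problem 1.5]{KM}. That problem also asks whether $N_2(K)$ can be polynomial, which we do not decide. The replacement of $X\cdot4X$ by $X\cdot2X$ was already announced in \cite{KM}, as a consequence of forthcoming work of Krupi\'nski and M.~Rzepecki. Our argument needs $X$ to be finite, so it has no bearing on the results of \cite{KM} about infinite approximate subrings.

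\subsection{The Bohr norm and overview of the methods}

The proof in \cite{KM} passes to a pseudofinite counterexample and invokes Krupi\'nski's theorem \cite{Kru} that approximate subrings have locally compact models. The model is improved by a ring version of the Gleason--Yamabe theorem, and it is used to construct a well-behaved escape norm. An induction on the Lie dimension follows, in which the model and the norm are rebuilt after each passage to a quotient. The authors suggest the Freiman--Ruzsa theorem as a starting point for an effective argument. (For groups, a finitary proof of the theorem of \cite{BGT} has just appeared in \cite{Quant}.)

None of these results is used here. We stay in the given ring, put $Z:=4X+X\cdot2X$, and work with a single seminorm
$$\|r\|:=\sup_{\gamma\in\Gamma}\dist{\gamma(r)}.$$
Here $\Gamma$ consists of those additive characters $\gamma$ which lie in the large spectrum of $X$, and remain in it when composed with left multiplication by $x$, for many $x\in X$. There are three steps.

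First, the distribution of $x_1+x_2+x_3+x_4+x_5(x_6+x_7)$, for random $x_i\in X$, has a non-negative Fourier transform concentrated on $\Gamma$. Hence every element of norm at most $\frac16$ lies in $Z$ (Proposition \ref{proposition: Bogolyubov}).

Second, the spectrum is approximated by boundedly many characters. So the pigeonhole principle gives a large set $A\subseteq 2X$ such that all elements of $A$ and of $Z\cdot A$ have tiny norm (Proposition \ref{proposition: A}).

Third, these two facts force long products of elements of $A$ to have norm zero. Take a longest product $a_1\cdots a_n$ of non-zero norm. Pairing its prefixes with its suffixes produces a non-singular triangular matrix of size $n-1$, and a comparison of volumes shows that $2^{n-1}\le K$ (Proposition \ref{proposition: nilpotent}). The ideal $I$ is then simply the additive span of the products of more than $\lfloor\log_2K\rfloor+1$ elements of $A$.

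Several ingredients are adapted from earlier work. The first step is a variant of Bogolyubov's argument \cite{Bog}, and the insight that one extra product suffices to capture an ideal comes from \cite{KrRz, Kru}. Section \ref{section: spectrum} is a known argument of additive combinatorics: it rests on an idea of Schoen developed by Green and Ruzsa \cite{GrRu}, and we follow Sanders \cite[Sections 6 and 7]{San}. Deriving nilpotency from the shrinking of a norm on a finite set, and bounding a dimension by volume doubling, are both themes of \cite{BGT} and \cite{KM}. The device of thickening a finite set by a cube is familiar from \cite{GrTa}. What we add is the choice of $\Gamma$, the second step, and the pairing of prefixes with suffixes, which replaces the induction on dimension.

The proof occupies Sections \ref{section: preliminaries}--\ref{section: structure}, and the only result it quotes is Fact \ref{fact: Fourier}. Section \ref{section: application} records an explicit sum-product estimate.

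\section{Preliminaries}\label{section: preliminaries}

\subsection{Fourier analysis}

Let $\T:=\mathbb{R}/\mathbb{Z}$. For $t\in\T$, let $\dist{t}$ be the distance from $t$ to $0$, and $e(t):=e^{2\pi it}$. Then
$$4\dist{t}\le|e(t)-1|\le2\pi\dist{t}.$$

Let $R$ be a ring. A \emph{character} is an additive homomorphism $\gamma\colon R\to\T$. With pointwise addition and the topology of pointwise convergence, the characters form a compact abelian group $\widehat R$, which we equip with its Haar probability measure. For $\gamma\in\widehat R$ and $r\in R$, define $\gamma_r\in\widehat R$ by
$$\gamma_r(s):=\gamma(rs).$$
For a finitely supported $f\colon R\to\mathbb{C}$, put $\hat f(\gamma):=\sum_rf(r)e(\gamma(r))$. This transform turns convolutions into products. The next fact can be found in \cite[Chapter 1]{Rud}.

\begin{fact}[Inversion and Parseval's identity]\label{fact: Fourier}
For every finitely supported $f\colon R\to\mathbb{C}$,
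$$f(r)=\int\hat f(\gamma)e(-\gamma(r))\,d\gamma\qquad\text{and}\qquad\sum_r|f(r)|^2=\int|\hat f(\gamma)|^2\,d\gamma.$$
\end{fact}

\subsection{Approximate subrings}

Until the end of the proof of Theorem \ref{theorem: main}, we fix a finite $K$-approximate subring $X\subseteq R$ and a set $F$ with $|F|\le K$ and $2X\cup X^2\subseteq F+X$. Put
$$Z:=4X+X\cdot2X,\qquad W:=X+Z\cdot X,\qquad L:=K^{25},\qquad\epsilon:=\frac1{8K^7}.$$
The sets $Z$ and $W$ are finite. As $0\in X$, we have $4X\subseteq Z$ and $X\cup Z\cdot X\subseteq W$.

We need two standard covering arguments. The second is Ruzsa's \cite{Ruz}.

\begin{remark}\label{remark: covering}
Let $C,D\subseteq R$ be finite and nonempty.
\begin{enumerate}
\item If $n$ translates of $X$ cover $C$, then $C\subseteq P+2X$ for some $P\subseteq C$ with $|P|\le n$.
\item $C\subseteq P+D-D$ for some $P\subseteq C$ with $|P|\le|C+D|/|D|$.
\end{enumerate}
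\end{remark}

\begin{proof}
For (1), pick a point of $C$ in each translate that meets $C$. For (2), take a maximal $P\subseteq C$ such that the sets $p+D$, $p\in P$, are pairwise disjoint.
\end{proof}

The following estimates are routine (compare \cite[Fact 2.1]{Kru}).

\begin{lemma}\label{lemma: covering}
\begin{enumerate}
\item $Z\subseteq7F+X$, \ $X+Z\subseteq8F+X$, and $(2X+Z)\cup4X^2\subseteq9F+X$.
\item For every $m\in\mathbb{N}$, the set $\{2^mx:x\in X\}$ is covered by $K^m$ translates of $X$.
\item $|W+X|\le L|X|$, and $|k(W+X)|\le(k+1)^{2L}|X|$ for every $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, $(n+1)X\subseteq nF+X$ for all $n\ge1$. We use this repeatedly.

(1) This follows from $Z\subseteq4X+2X^2\subseteq2F+6X$ and $4X^2\subseteq4F+4X\subseteq4F+6X$.

(2) Use induction on $m$: if $2^mx\in g+X$, then $2^{m+1}x\in2g+F+X$.

(3) By Remark \ref{remark: covering}(1), $X^2\subseteq P+2X$ for a set $P=\{x_1y_1,\dots,x_Ky_K\}$ with $x_i,y_i\in X$. Since $x_iy_iX\subseteq x_i(F+X)\subseteq x_iF+F+X$, we get
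$$X^3\subseteq P\cdot X+2X^2\subseteq F'+X,\qquad\text{where }F':=\Bigl(\bigcup_ix_iF\Bigr)+5F.$$
Therefore, $W+X\subseteq2X+4X^2+2X^3\subseteq G+X$ for $G:=11F+2F'$. Here $|F'|\le K^7$, so $|G|\le L$. Next, $k(W+X)\subseteq kG+kF+X$. A sum of $k$ elements of $G$ is determined by the number of times each element occurs, so $|kG|\le(k+1)^L$. The same bound holds for $|kF|$.
\end{proof}

\section{Approximating the spectrum}\label{section: spectrum}

In this section, we show that the characters which correlate with $X$ have, up to a small error, only boundedly many restrictions to $W$.

Let $\mu$ be the uniform probability distribution on $X$. Since $X=-X$, the function $\hat\mu$ takes values in $[-1,1]$. By Parseval's identity, $\int\hat\mu^2=1/|X|$. The \emph{spectrum} of $X$ is
$$S:=\{\gamma\in\widehat R:\hat\mu(\gamma)^2\ge\epsilon\}.$$
We say that characters $\gamma$ and $\gamma'$ are \emph{$\eta$-close} if $\dist{\gamma(w)-\gamma'(w)}\le\eta$ for all $w\in W$.

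\begin{lemma}\label{lemma: net}
Let $0<\eta\le\epsilon/3$. Every $T\subseteq S$ has a subset $T_0$ of size at most $(K/\eta)^{O(L)}$ such that each member of $T$ is $\eta$-close to a member of $T_0$.
\end{lemma}

\begin{proof}
Let $U$ be the closed set of characters which are $\frac\eta2$-close to $0$, and let $u$ be its measure. We first bound $u$ from below.

Let $\sigma$ be the uniform probability distribution on $V:=W+X$. For $w\in W$, both $X$ and $w+X$ are contained in $V$. So for every character $\gamma$,
\begin{align*}
|X|\,|e(\gamma(w))-1|^2&=\sum_{x\in X}|e(\gamma(w+x))-e(\gamma(x))|^2\\
&\le4\sum_{v\in V}|e(\gamma(v))-\hat\sigma(\gamma)|^2=4|V|\bigl(1-|\hat\sigma(\gamma)|^2\bigr).
\end{align*}
If $\gamma\notin U$, then $|e(\gamma(w))-1|\ge2\eta$ for some $w\in W$. As $|V|\le L|X|$, it follows that $|\hat\sigma(\gamma)|^2\le1-\eta^2/L$.

The $k$-fold convolution $\sigma^{*k}$ is a probability distribution on $kV$. By Lemma \ref{lemma: covering}(3), the Cauchy--Schwarz inequality, and Parseval's identity,
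$$\frac1{(k+1)^{2L}|X|}\le\frac1{|kV|}\le\sum_r\sigma^{*k}(r)^2=\int|\hat\sigma|^{2k}\le u+\frac{(1-\eta^2/L)^{k-1}}{|X|},$$
where the last step uses $\int|\hat\sigma|^2=1/|V|\le1/|X|$. Exponential decay beats polynomial decay: for some $k=O((L/\eta)^4)$ we have $(1-\eta^2/L)^{k-1}\le\frac12(k+1)^{-2L}$. For this $k$,
$$u\ge\frac1{2(k+1)^{2L}|X|}.$$

Now suppose that $T_0\subseteq T$ is finite and the sets $\gamma+U$, $\gamma\in T_0$, are pairwise disjoint. For $\gamma\in T_0$ and $\chi\in U$, the inclusion $X\subseteq W$ gives $|\hat\mu(\gamma+\chi)-\hat\mu(\gamma)|\le\pi\eta\le\sqrt\epsilon/2$. Thus $\hat\mu^2\ge\epsilon/4$ on $T_0+U$. Integrating, we get $|T_0|\,u\,\epsilon/4\le1/|X|$, and so
$$|T_0|\le8\epsilon^{-1}(k+1)^{2L}\le(K/\eta)^{O(L)}.$$
If $T_0$ is a maximal such set, then $T\subseteq T_0+U-U$, as required.
\end{proof}

\section{Bohr norm}\label{section: norm}

In this section, we define the seminorm and establish the two properties on which the rest of the proof depends.

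For $\gamma\in\widehat R$, let $D_\gamma:=\{x\in X:\gamma_x\in S\}$, and put
$$\Gamma:=\{\gamma\in S:|D_\gamma|\ge\epsilon|X|\}.$$
This set contains the zero character. The \emph{Bohr norm} and its balls are given by
$$\|r\|:=\sup_{\gamma\in\Gamma}\dist{\gamma(r)},\qquad B(\rho):=\{r\in R:\|r\|\le\rho\}.$$
The corresponding properties of $\dist{\cdot}$ show that $\|r\pm s\|\le\|r\|+\|s\|$ and
\begin{equation}\label{equation: doubling}
\|2r\|=2\|r\|\quad\text{whenever }\|r\|\le\tfrac14.
\end{equation}
In particular, $B(0)$ is an additive subgroup of $R$.

\begin{proposition}\label{proposition: Bogolyubov}
$B(\frac16)\subseteq Z$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the distribution of $x_1+x_2+x_3+x_4+x_5(x_6+x_7)$, where the $x_i$ are independent and uniform in $X$. Its support is $Z$, and
$$\hat\lambda(\gamma)=\hat\mu(\gamma)^4\cdot\frac1{|X|}\sum_{x\in X}\hat\mu(\gamma_x)^2\ge0.$$
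By inversion, $\lambda(r)=\int\hat\lambda(\gamma)\cos(2\pi\gamma(r))\,d\gamma$. So $\lambda$ attains its maximum at $0$, and Lemma \ref{lemma: covering}(1) gives $\lambda(0)\ge1/|Z|\ge8\epsilon/|X|$.

If $\gamma\notin\Gamma$, then either $\hat\mu(\gamma)^2<\epsilon$, or $|D_\gamma|<\epsilon|X|$ and hence the above average over $x$ is at most $2\epsilon$. In both cases, $\hat\lambda(\gamma)\le2\epsilon\hat\mu(\gamma)^2$.

Let $r\in B(\frac16)$. The quantity $\cos(2\pi\gamma(r))-\frac12$ is non-negative for $\gamma\in\Gamma$, and at least $-\frac32$ for all $\gamma$. Therefore,
$$\lambda(r)-\frac{\lambda(0)}2=\int\hat\lambda(\gamma)\Bigl(\cos(2\pi\gamma(r))-\frac12\Bigr)d\gamma\ge-3\epsilon\int\hat\mu^2=-\frac{3\epsilon}{|X|}.$$
Thus $\lambda(r)\ge\epsilon/|X|>0$, which means that $r\in Z$.
\end{proof}

\begin{proposition}\label{proposition: A}
Let $0<\delta\le\epsilon$. There is $A\subseteq2X$ such that
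$$A\cup Z\cdot A\subseteq B(\delta)$$
and $X$ is covered by $\exp\bigl((K/\delta)^{O(L)}\bigr)$ translates of $A$.
\end{proposition}

\begin{proof}
Put $\eta:=\delta/9$. Apply Lemma \ref{lemma: net} to $S$ and to $\Gamma$, obtaining $S_0\subseteq S$ and $\Gamma_0\subseteq\Gamma$. For $\gamma\in\Gamma_0$ we have $|Z+D_\gamma|\le K^8|X|$ and $|D_\gamma|\ge\epsilon|X|$. So Remark \ref{remark: covering}(2) yields a set $P_\gamma$ with
$$Z\subseteq P_\gamma+D_\gamma-D_\gamma,\qquad|P_\gamma|\le K^8/\epsilon.$$
Define
$$\Delta:=S_0\cup\{\gamma_p:\gamma\in\Gamma_0,\ p\in P_\gamma\},\qquad A:=\{a\in2X:\dist{\chi(a)}\le\eta\text{ for all }\chi\in\Delta\}.$$
Then $|\Delta|\le(K/\delta)^{O(L)}$. Divide $\T$ into $\lceil1/\eta\rceil$ arcs of length at most $\eta$, and classify the elements $x\in X$ according to the arcs containing $\chi(x)$ for $\chi\in\Delta$. Two elements of the same class differ by an element of $A$. Hence $\lceil1/\eta\rceil^{|\Delta|}$ translates of $A$ cover $X$, which gives the stated bound.

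Fix $a\in A$ and $z\in Z$. Both $a$ and $za$ belong to $2W$, so $\eta$-close characters differ by at most $2\eta$ at each of them. Since $S_0\subseteq\Delta$, we get
$$\dist{\chi(a)}\le3\eta\quad\text{for all }\chi\in S.$$
In particular, $\|a\|\le\delta$. Given $\gamma\in\Gamma_0$, write $z=p+x-y$ with $p\in P_\gamma$ and $x,y\in D_\gamma$. Then $\gamma_p\in\Delta$ and $\gamma_x,\gamma_y\in S$, so
$$\dist{\gamma(za)}\le\dist{\gamma_p(a)}+\dist{\gamma_x(a)}+\dist{\gamma_y(a)}\le7\eta.$$
Every member of $\Gamma$ is $\eta$-close to a member of $\Gamma_0$, and hence $\|za\|\le9\eta=\delta$.
\end{proof}

\section{Structure of finite approximate subrings}\label{section: structure}

In this section, we prove Theorem \ref{theorem: main} and deduce Theorem \ref{theorem: KM}. Put
$$d:=\lfloor\log_2K\rfloor+1,\qquad m:=8dK,\qquad M:=2^m,\qquad\delta:=\frac1{6dM}.$$
Since $2^d\ge K+1$, we have $(2^d/K)^m\ge(1+1/K)^{8dK}\ge2^{8d}>K^8$, that is,
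\begin{equation}\label{equation: choice of M}
M^d>K^{m+8}.
\end{equation}
Also $M\ge2^{8d}\ge2K^7$, so $\delta\le\min(\epsilon,\frac1{12})$. Let $A$ be the set provided by Proposition \ref{proposition: A} for this $\delta$. Together with Proposition \ref{proposition: Bogolyubov}, we have
\begin{equation}\label{equation: trap}
A\cup Z\cdot A\subseteq B(\delta)\subseteq B(2\delta)\subseteq B(\tfrac16)\subseteq Z.
\end{equation}
By induction, it follows that
\begin{equation}\label{equation: products}
A^n\cup Z\cdot A^n\subseteq B(\delta)\quad\text{for all }n\ge1.
\end{equation}

\begin{lemma}\label{lemma: long products}
$A^n\subseteq B(0)$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
By \eqref{equation: trap}, for every $a\in A$ the maps $r\mapsto ra$ and $r\mapsto(2r)a$ send $B(\delta)$ into itself. So for $w\in A^n$, all of $w,2w,4w,\dots,2^{n-1}w$ lie in $B(\delta)$. By \eqref{equation: doubling}, $\|w\|\le2^{1-n}\delta$. But $w\in Z$, and the norm takes only finitely many values on the finite set $Z$.
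\end{proof}

The lemma gives no bound on $n$ in terms of $K$. The next proposition supplies one.

\begin{proposition}\label{proposition: nilpotent}
$A^n\subseteq B(0)$ for all $n>d$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{lemma: long products}, there is a largest $n$ with $A^n\not\subseteq B(0)$, and $n>d$. Choose $a_1,\dots,a_n\in A$ and $\gamma\in\Gamma$ with $\gamma(a_1\cdots a_n)\ne0$. For $1\le i\le d$, consider the nonempty products
$$u_i:=a_1\cdots a_i,\qquad v_i:=a_{i+1}\cdots a_n,$$
and define an additive homomorphism $\phi\colon R\to\T^d$ by
$$\phi(r):=(\gamma(rv_1),\dots,\gamma(rv_d)).$$
By \eqref{equation: products}, every point of $\phi[Z]$ has a lift in $[-\delta,\delta]^d\subseteq\mathbb{R}^d$, and $u_i\in B(\delta)\subseteq Z$. Let $b_i\in[-\delta,\delta]^d$ be the lift of $\phi(u_i)$.

If $j<i$, then $u_iv_j$ is a product of more than $n$ elements of $A$, so the $j$-th coordinate of $b_i$ is zero. The $i$-th coordinate is non-zero, because $u_iv_i=a_1\cdots a_n$. Hence $b_1,\dots,b_d$ is a basis of $\mathbb{R}^d$. Let $Q$ be the image in $\T^d$ of the parallelepiped $\{\sum_it_ib_i:0\le t_i\le1\}$, and put
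$$E:=\phi[X]+Q.$$
This is a compact set of positive volume. We estimate in two ways the volume of its image under the map $h\colon\T^d\to\T^d$ given by $h(t):=Mt$.

On the one hand, $(d+1)\delta\le\frac1{3M}$, so $E$ lifts to a subset of $[-\frac1{3M},\frac1{3M}]^d$. The dilate of this lift by $M$ lies in $[-\frac13,\frac13]^d$, which embeds in $\T^d$. Thus
$$\vol(h[E])=M^d\vol(E).$$

On the other hand, let $t_1,\dots,t_d\in[0,1]$ and $k_i:=\lfloor Mt_i\rfloor$. Then $\|\sum_ik_iu_i\|\le dM\delta=\frac16$, so $\sum_ik_iu_i\in Z$. Splitting each $Mt_i$ into its integer and fractional parts, we see that $h[Q]\subseteq\phi[Z]+Q$. By Lemma \ref{lemma: covering}(2), $\{Mx:x\in X\}\subseteq G+X$ for some $G$ with $|G|\le K^m$. Using Lemma \ref{lemma: covering}(1), we obtain
$$h[E]\subseteq\phi[G+X+Z]+Q\subseteq\phi[G+8F]+E.$$
Therefore $\vol(h[E])\le K^{m+8}\vol(E)$, which contradicts \eqref{equation: choice of M}.
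\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
Let $H:=\langle A\rangle$, and let $I$ be the additive group generated by $\bigcup_{n>d}A^n$. Since $H$ is additively generated by $\bigcup_{n\ge1}A^n$, the group $I$ is a two-sided ideal of $H$, and $H/I$ is nilpotent of class at most $d$. By Proposition \ref{proposition: nilpotent} and \eqref{equation: trap}, $I\subseteq B(0)\subseteq Z$. Put
$$Y:=(2X\cap H)\cup I.$$
Then $0\in Y=-Y$ and $I\subseteq Y\subseteq Z$. As $A\subseteq Y\subseteq H$, we have $\langle Y\rangle=H$. This gives (2) and (3).

Since $I$ is an ideal of $H$ contained in $Z$, Lemma \ref{lemma: covering}(1) yields
$$2Y\cup Y^2\subseteq(2X+Z)\cup4X^2\subseteq9F+X.$$
By Remark \ref{remark: covering}(1), $2Y\cup Y^2\subseteq P+2X$ for some $P\subseteq 2Y\cup Y^2$ with $|P|\le K^9$. Both $P$ and $2Y\cup Y^2$ lie in $H$, so in fact $2Y\cup Y^2\subseteq P+(2X\cap H)\subseteq P+Y$. Thus $Y$ is a $K^9$-approximate subring.

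Finally, $K^7$ translates of $X$ cover $Y$, and $\exp\bigl((K/\delta)^{O(L)}\bigr)$ translates of $A\subseteq Y$ cover $X$. As $\log(K/\delta)=O(K^2)$ and $L=K^{25}$, this gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: KM}]
If $K=1$, then $2X\cup X^2$ contains $X$ and has at most $|X|$ elements. So $X$ is a subring, and $Y=I=X$ works with class $0$. If $K\ge2$, take $Y$ and $I$ from Theorem \ref{theorem: main}. We have $Y\subseteq4X+X\cdot4X$, $I\subseteq Y\subseteq Y_1$, $K^9\le K^{510}+K^{22}$, and $\lfloor\log_2K\rfloor+1\le\lfloor4\log_2K\rfloor$. So the same pair serves for both regimes.
\end{proof}

The following example shows that no bound on the class smaller than $\lfloor\log_2K\rfloor$ is possible, whatever the other constants are.

\begin{example}
Let $q\ge n\ge1$ be integers, let $R:=t\mathbb{Z}[t]/t^{n+1}\mathbb{Z}[t]$, and put
$$X:=\Bigl\{\sum_{i=1}^nc_it^i:|c_i|\le q^{2i-1}\text{ for all }i\Bigr\}.$$
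Then $X^2\subseteq X$, and $X$ is a $2^n$-approximate subring. If $q$ translates of a subring $H$ cover $X$, then two of $0,t,\dots,qt$ lie in the same translate. So $kt\in H$ for some $k\ne0$, and $(kt)^n\ne0$. As $R$ is torsion-free, the only finite ideal of $H$ is $\{0\}$, and the quotient by it has class $n$. Here $q$ can be arbitrarily large.
\end{example}

\section{An application to the sum-product phenomenon}\label{section: application}

In \cite[Theorem 1.1]{KM}, the structure theorem is used to derive a sum-product estimate in all rings, with an unspecified rate of growth. The same deduction, applied to Theorem \ref{theorem: main}, gives an explicit rate.

\begin{corollary}
There is an absolute constant $c>0$ with the following property. Let $\alpha>0$, and let $X$ be a finite subset of a ring $R$ with $|X|^\alpha\ge3$. Put $D:=X-X$ and $X':=4D+D\cdot2D$. Then:
\begin{itemize}
\item either $|X+X+X\cdot X|\ge c\,\bigl(\log\log(|X|^\alpha)\bigr)^c\,|X|$,
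\item or there are a subring $R'\subseteq R$ and an ideal $I\lhd R'$ contained in $X'$ such that $R'/I$ is nilpotent and $|X'\cap R'|\ge|X|^{1-\alpha}$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\kappa:=|X+X+X\cdot X|/|X|$. The Pl\"unnecke--Ruzsa inequalities and Ruzsa's covering lemma imply that $D$ is a $(\kappa^5+\kappa^{19})$-approximate subring (see \cite[Remark 2.2]{KM}). Apply Theorem \ref{theorem: main} to $D$, and put $R':=\langle Y\rangle$. Then
$$|X'\cap R'|\ge|Y|\ge|X|/\exp\exp(O(\kappa^{513})).$$
So if the second alternative fails, then $\log\log(|X|^\alpha)=O(\kappa^{513})$, which gives the first.
\end{proof}

\begin{thebibliography}{KrRz22}

\bibitem[Bog39]{Bog}
N.~Bogolio\`uboff, \emph{Sur quelques propri\'et\'es arithm\'etiques des presque-p\'eriodes}, Ann. Chaire Phys. Math. Kiev \textbf{4} (1939), 185--205.

\bibitem[BKT04]{BKT}
J.~Bourgain, N.~Katz, and T.~Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004), 27--57.

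\bibitem[BGT12]{BGT}
E.~Breuillard, B.~Green, and T.~Tao, \emph{The structure of approximate groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 115--221.

\bibitem[ES83]{ErSz}
P.~Erd\H{o}s and E.~Szemer\'edi, \emph{On sums and products of integers}, in: Studies in Pure Mathematics, Birkh\"auser, Basel, 1983, 213--218.

\bibitem[GR07]{GrRu}
B.~Green and I.~Z.~Ruzsa, \emph{Freiman's theorem in an arbitrary abelian group}, J. Lond. Math. Soc. (2) \textbf{75} (2007), 163--175.

\bibitem[GT06]{GrTa}
B.~Green and T.~Tao, \emph{Compressions, convex geometry and the Freiman--Bilu theorem}, Q. J. Math. \textbf{57} (2006), 495--504.

\bibitem[Kru22]{Kru}
K.~Krupi\'nski, \emph{Locally compact models for approximate rings}, arXiv:2203.05609.

\bibitem[KM26]{KM}
K.~Krupi\'nski and S.~Machado, \emph{On the structure of approximate rings}, arXiv:2604.04581.

\bibitem[KR20]{KrRz}
K.~Krupi\'nski and T.~Rzepecki, \emph{Generating ideals by additive subgroups of rings}, arXiv:2012.04389.

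\bibitem[Qua26]{Quant}
\emph{The quantitative structure of approximate groups}, preprint, arXiv:2612.19666.

\bibitem[Rud62]{Rud}
W.~Rudin, \emph{Fourier Analysis on Groups}, Interscience, New York, 1962.

\bibitem[Ruz99]{Ruz}
I.~Z.~Ruzsa, \emph{An analog of Freiman's theorem in groups}, Ast\'erisque \textbf{258} (1999), 323--326.

\bibitem[San09]{San}
T.~Sanders, \emph{A Fre{\u\i}man-type theorem for locally compact abelian groups}, Ann. Inst. Fourier \textbf{59} (2009), 1321--1335; arXiv:0710.2545.

\bibitem[Tao09]{Tao}
T.~Tao, \emph{The sum-product phenomenon in arbitrary rings}, Contrib. Discrete Math. \textbf{4} (2009), no.~2, 59--82.

\end{thebibliography}

\end{document}
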